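\documentclass[aps,pra,onecolumn,showkeys]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newcommand{\PT}{$\mathcal{PT}$}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Stable large-amplitude solitons in a \PT-symmetric ferromagnet with spin-transfer torque}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study static solitons of the Landau-Lifshitz equation for a uniaxial ferromagnet in which the applied field is perpendicular to the polarisation of the current. Stable solitons of this \PT-symmetric system were previously known only within an amplitude equation valid near a bifurcation point. We prove that the full undamped equation has spectrally stable solitons for every value of the current below the bifurcation, in one and in two dimensions, provided the easy-plane anisotropy lies in a certain nonempty interval. Near the bifurcation we classify the stability of the one-dimensional soliton for all but three values of the scaled anisotropy. Half of the stability band predicted by the amplitude equation, including the isotropic point, is lost to a weak oscillatory instability, whose growth rate we calculate. The isotropic ferromagnet has a second, twisted, soliton. We obtain it in closed form for all currents below the bifurcation and prove that it is spectrally stable near that point.
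\end{abstract}

\keywords{spin torque oscillator; Landau-Lifshitz equation; parity-time symmetry; solitons; spectral stability; Krein signature}

\maketitle

\section{Introduction}

Parity-time (\PT) symmetry attracted attention as a property of nonhermitian Hamiltonians with real spectra \cite{Bender}. In classical wave physics it describes media whose sources and sinks of energy are mirror images of each other. Such media can carry stable solitons even though they are not conservative \cite{KYZ}.

In magnetism, the symmetry can be arranged by coupling an amplifying film to an absorbing one \cite{Kottos}. It can also be realised in a single layer traversed by a polarised current. The spin-transfer torque acts as an imaginary magnetic field, and Galda and Vinokur \cite{GV} have shown that a spin is \PT-symmetric when this field is perpendicular to the real one. The magnetisation of an extended layer in this geometry obeys the Landau-Lifshitz-Gilbert-S\l{}onczewski equation
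\be
\dot{\bf M}=-{\bf M}\times\left(\nabla^2{\bf M}+H_0\hat{\bf x}+\beta M_z\hat{\bf z}\right)
-\gamma\,{\bf M}\times({\bf M}\times\hat{\bf z})+\lambda\,{\bf M}\times\dot{\bf M},
\qquad {\bf M}^2=1.
\label{LLE}
\ee
Here $H_0>0$ is the field, $\gamma>0$ the current and $\lambda\geq0$ the Gilbert damping. The anisotropy is easy-plane for $\beta<0$ and easy-axis for $\beta>0$. We consider the equation in $d=1$ and $d=2$ spatial dimensions. It is \PT-symmetric when $\lambda=0$.

Solitons of equation \eqref{LLE} were discovered by Barashenkov and Chernyavsky \cite{BC}. Their background is a uniform state which exists for $\gamma<H_0$ and disappears in a bifurcation at $\gamma=H_0$. It is convenient to describe the system by two ratios,
\be
g=\frac{\gamma}{\kappa},\qquad B=\frac{\beta}{\kappa},\qquad\text{where}\quad\kappa=\sqrt{H_0^2-\gamma^2},
\label{gB}
\ee
so that the bifurcation corresponds to $g\to\infty$. In that limit the authors of \cite{BC} reduced \eqref{LLE} to a Schr\"odinger equation with a quadratic nonlinearity. In one dimension, the reduced equation has a {\it fundamental\/} soliton, stable for $-5/4\leq B\leq3/4$, and a pair of {\it twisted\/} solitons, which exist and are stable for $B=0$. (The parameter $b$ of \cite{BC} tends to $2B$.) In two dimensions the evidence of stability was numerical. All these solitons have a small amplitude. We are not aware of any later work on their stability away from the bifurcation, or in the unreduced equation.

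Other localised states of spin torque oscillators arise in different settings. The droplets \cite{Hoefer} and bullets \cite{ST} rely on a balance between torque and damping. The coherent structures of Ref \cite{MR} belong to the axially symmetric equation, and the exact \PT-symmetric excitations of Ref \cite{LS} to a discrete chain.

Closer to our subject are the planar textures of easy-plane magnets, which are well known to obey the sine-Gordon equation \cite{Mikeska}; for a version with spin torques applied at the boundary, see \cite{HKT}. The profile of our fundamental soliton is the critical nucleus of the dc-driven sine-Gordon equation \cite{BL}. In that equation the nucleus is always unstable, as is the nucleus of magnetisation reversal studied in \cite{Braun}. Out-of-plane fluctuations, which the sine-Gordon description leaves out, are known to lower the energy of a planar kink when the anisotropy is weak \cite{MT}. We will see that they stabilise the nucleus.

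In this paper we work with equation \eqref{LLE} itself. A soliton is called {\it stable\/} if the linearised equation has no spectrum in the half-plane $\mathrm{Re}\,\mu>0$, where $\mu$ is the growth exponent; this is the notion used in \cite{BC}. For $\lambda=0$ we prove the following.
\begin{enumerate}
\item[(i)] For every $g>0$, and for both $d=1$ and $d=2$, there are numbers $B_1<B_2$ such that the fundamental soliton is unstable for $B<B_1$ and stable for $B_1\leq B<B_2$.
\item[(ii)] Let $d=1$ and fix $B$. If $-3<B<0$, the fundamental soliton is stable for all sufficiently small $g$. For all sufficiently large $g$ it is stable if $-5/4<B<-1/4$ and $B\neq-1/2$, and unstable if $B<-5/4$ or $B>-1/4$.
\item[(iii)] For $d=1$ and $B=0$, twisted solitons exist for every $g>0$ and are given by elementary functions. They are stable for all sufficiently large $g$.
\end{enumerate}

The solitons are constructed in section \ref{Static}. Section \ref{Fund} establishes (i) and the first part of (ii), and examines the effect of damping. The neighbourhood of the bifurcation is the subject of section \ref{Near} for the fundamental soliton and of section \ref{Twist} for the twisted ones. Section \ref{Conclusions} collects the conclusions and lists the questions left open.

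\section{Static solitons}
\label{Static}

We measure time in units of $1/\kappa$ and distance in units of $1/\sqrt\kappa$, and introduce the right-handed frame
\[
{\bf e}_1=\frac{(\gamma,\kappa,0)}{H_0},\qquad{\bf e}_2=\hat{\bf z},\qquad{\bf e}_3=\frac{(\kappa,-\gamma,0)}{H_0}.
\]
Equation \eqref{LLE} becomes
\be
\dot{\bf M}=-{\bf M}\times\left(\nabla^2{\bf M}+g{\bf e}_1+{\bf e}_3+BM_z\hat{\bf z}\right)
-g\,{\bf M}\times({\bf M}\times\hat{\bf z})+\lambda\,{\bf M}\times\dot{\bf M}.
\label{LL}
\ee
The background state is ${\bf M}={\bf e}_3$.

\subsection{Fundamental soliton}

For a static field of the form
\be
{\bf M}={\bf e}_3\cos u-{\bf e}_1\sin u,
\label{planar}
\ee
all terms in \eqref{LL} are parallel to $\hat{\bf z}$. Whatever the values of $B$ and $\lambda$, the equation reduces to
\be
\nabla^2u=\sin u-g(1-\cos u).
\label{SG}
\ee
We look for solutions depending on the distance $r$ from the origin. Even functions on the line will also be called radial.

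In one dimension, a decaying solution satisfies
\be
u'^2=2(1-\cos u)\left[1-g\rho(u)\right],\qquad\rho(u)=\frac{u-\sin u}{1-\cos u}.
\label{first}
\ee
The derivative of $\rho$ has the sign of $\sin\frac u2-\frac u2\cos\frac u2$, so $\rho$ grows from $0$ to $\infty$ on the interval $(0,2\pi)$. Hence there is an even pulse whose amplitude is given by $\rho(u(0))=1/g$. As $g$ decreases from infinity to zero, the amplitude grows from $0$ to $2\pi$.

In two dimensions we use a standard existence theorem \cite{BGK}. Let $f$ be a bounded Lipschitz function with $f(0)=0$, $f'(0)<0$ and $\int_0^{u_*}f\,du>0$ for some $u_*>0$. Then the equation $-\nabla^2u=f(u)$ has a positive, radial, decreasing solution on the plane which decays exponentially. We take $f=g(1-\cos u)-\sin u$ on $[0,2\pi]$ and $f=0$ beyond $2\pi$; the integral condition holds with $u_*=2\pi$. By uniqueness for the radial equation, a nonconstant solution cannot have $u'=u''=0$ at any point. Therefore $u(0)<2\pi$, $u''(0)<0$, and $u'<0$ for $r>0$.

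We refer to \eqref{planar}, with any such $u$, as the fundamental soliton. In either dimension $0<u<2\pi$, and $u'/u\to-1$ as $r\to\infty$.

\subsection{Twisted solitons in isotropic ferromagnet}

Let $d=1$ and $B=0$. In terms of the stereographic coordinate $\zeta=-(1+M_3)/(M_1+iM_2)$, where $M_j={\bf M}\cdot{\bf e}_j$, equation \eqref{LL} reads
\be
(i+\lambda)\dot\zeta=\zeta''-\frac{2\zeta^*\zeta'^2}{1+|\zeta|^2}+\zeta-g.
\label{stereo}
\ee
The function
\be
\zeta=\frac{\cos\delta\pm i\sinh x}{\sin\delta}
\label{zeta}
\ee
satisfies $\zeta'^2=-(1+|\zeta|^2)$ and $\zeta''=\zeta-\cot\delta$. With this $\zeta$, the right-hand side of \eqref{stereo} equals $3\cot\delta-g$. Consequently, for every $g>0$ there is a pair of exact solitons
\be
{\bf M}={\bf e}_3-2\sin\delta\,\sech^2x\,({\bf e}_1\cos\delta+{\bf e}_3\sin\delta)\pm2\sin\delta\,\sech x\tanh x\,\hat{\bf z},
\qquad\tan\delta=\frac3g.
\label{twist}
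\ee
Their magnetisation goes once round a circle of angular radius $\delta$ passing through ${\bf e}_3$. As $g\to\infty$, they reduce to the twisted modes of Ref \cite{BC}.

\section{Stability of fundamental soliton}
\label{Fund}

\subsection{Linearised equations}

Adding a small perturbation $\xi({\bf e}_1\cos u+{\bf e}_3\sin u)+\eta\hat{\bf z}$ to \eqref{planar} gives
\be
\dot\eta-\lambda\dot\xi=L\xi,\qquad-\dot\xi-\lambda\dot\eta=(K-B)\eta,
\label{lin}
\ee
where
\be
L=-\nabla^2+\cos u-g\sin u,\qquad K=L-u'^2.
\label{LK}
\ee
Until subsection \ref{Damping} we let $\lambda=0$. Perturbations proportional to $e^{\mu t}$ then satisfy
\be
\mu\eta=L\xi,\qquad-\mu\xi=(K-B)\eta.
\label{EV}
\ee
The continuous spectrum, $\mu^2=-(1+k^2)(1+k^2-B)$, is imaginary for $B\leq1$. In that range an instability can only be due to an eigenvalue.

The translation mode $\partial_xu$ is a null vector of $L$, and $u'$ has no zeros for $r>0$. Hence $L$ is nonnegative on functions orthogonal to the radial ones. Since $\partial_xu$ changes sign, $L$ also has a negative ground state, which is radial. The soliton is therefore never a minimum of the quadratic energy of \eqref{lin}, and its stability has to be established by other means.

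Let $\nu_0$ be the lowest eigenvalue of $K$. We write $\nu_1$ for the bottom of the spectrum of $K$ on functions orthogonal to the radial ones, and $\nu_2$ for the next point after $\nu_0$ in its radial spectrum. The ground state is simple, so $\nu_1>\nu_0$. The key step of our analysis is to show that $\nu_2>0$.

\subsection{Second radial eigenvalue}

Define
\be
c=1-\cos u,\qquad q=1+\frac{u'^2}{c}.
\label{cq}
\ee
The function $q$ is bounded, with $q(0)=1$ and $q(\infty)=3$. Direct differentiation with the help of \eqref{SG} gives two identities,
\be
K\sin u=-gc,\qquad Kc=-qc.
\label{ident}
\ee
Projecting the second one on the ground state shows that $-\nu_0$ is a weighted average of $q$. Thus $\nu_0<-1$.

We need one more property of $q$. Let $\bar q=\langle c,qc\rangle/\langle c,c\rangle$, where the brackets denote the $L^2$ product. The {\it crossing property\/} is the statement that $q-\bar q$ changes sign exactly once, from negative to positive, at some $r=\bar r$. In one dimension, equation \eqref{first} gives $q=3-2g\rho(u)$. This is an increasing function of $r$, so the property holds; we also see that $\nu_0>-3$. In two dimensions $q$ is not monotonic, and the proof is given in the next subsection.

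Suppose that $\nu_2\leq0$. By the min-max principle, the weighted radial problem
\[
Kf=\varkappa\,qf
\]
has a second eigenvalue $\varkappa\leq0$. According to \eqref{ident} its first eigenvalue is $-1$, with the eigenfunction $c$. Hence $\varkappa>-1$ and $\langle qf,c\rangle=0$. The eigenfunction $f$ decays exponentially and has a single node $r_0$; we choose $f<0$ for $r<r_0$. The ratio $\Phi=f/c$ satisfies
\[
\left(r^{d-1}c^2\Phi'\right)'=-(1+\varkappa)\,r^{d-1}qcf.
\]
The expression in the brackets on the left vanishes at $r=0$ and $r=\infty$, and it first grows and then decreases. So it is positive, and $\Phi$ is an increasing function.

We now evaluate $\langle f,c\rangle$ in two ways. Since $\sin u=c\cot\frac u2$ and $\cot\frac u2$ increases with $r$, the first identity in \eqref{ident} gives
\[
-g\langle f,c\rangle=\varkappa\langle qf,\sin u\rangle
=\varkappa\int qcf\left[\cot\frac{u}{2}-\cot\frac{u(r_0)}{2}\right]d^dx\leq0.
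\]
On the other hand, $\int(\bar q-q)c^2d^dx=0$, and the crossing property gives
\[
\bar q\,\langle f,c\rangle=\int(\bar q-q)\,c^2\left[\Phi-\Phi(\bar r)\right]d^dx<0.
\]
The two inequalities are incompatible. We conclude that, for every $g>0$,
\be
\nu_2>0.
\label{nu2}
\ee

\subsection{Crossing property in two dimensions}

Let $d=2$ and put
\[
S=\sin\frac u2,\qquad T=\cos\frac u2,\qquad P=-\frac{u'}{2S},\qquad Q=P^2-1.
\]
Then $c=2S^2$ and $q=1+2P^2$. Both $S$ and $P$ are positive for $r>0$, and equation \eqref{SG} is equivalent to
\be
S'=-STP,\qquad T'=S^2P,\qquad P'+\frac Pr=TQ+gS.
\label{STP}
\ee
We have $\bar q=1+2\bar a^2$, where $\bar a^2$ is the average of $P^2$ with the weight $S^4r\,dr$. We will show that $P$ crosses each level $a\in(0,1]$ exactly once, and then that $\bar a<1$.

\paragraph{The product $rP$ increases.}
(A similar monotonicity is used in Kwong's uniqueness proof for ground states \cite{Kwong}.) Write $(rP)'=rSD$, with $D=g+QT/S$. Since $u''(0)<0$, we have $D(0)>0$. At any zero of $D$ we have $T\neq0$, and \eqref{STP} gives
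\[
D'=-\frac{2P^2T}{rS}-\frac{gP}{T}.
\]
The sign of $D'$ is opposite to that of $T$. At the first zero $D'\leq0$, so $T$ is positive there and remains positive afterwards. Then $D$ can never return to zero, and $rP$ is bounded. This contradicts $P(\infty)=1$. Hence $D>0$ everywhere.

\paragraph{Each level $a\in(0,1]$ is crossed once.}
With $m=rS\exp\left(-a\int_0^rT\,dr\right)$, equation \eqref{STP} can be written as
\be
\left[m(P-a)\right]'=\frac mr\,(r\Lambda-a),\qquad\Lambda=gS-(1-a^2)T.
\label{level}
\ee
The function $\Lambda$ is a positive multiple of $\sin\varphi$, where $\varphi=u/2-\vartheta$ and $\vartheta\in[0,\pi/2)$ is a constant. The angle $\varphi<\pi$ decreases with $r$. As long as $\varphi>0$,
\[
r\frac{d}{dr}\ln(r\Lambda)=1-rP\,S\cot\varphi,\qquad
S\cot\varphi=\cos\varphi\,(\cos\vartheta+\sin\vartheta\cot\varphi).
\]
The product $S\cot\varphi$ is nonpositive while $\varphi\geq\pi/2$; after that it is positive and increasing. Because $rP$ increases as well, $r\Lambda$ has at most one critical point in the region $\Lambda>0$. Therefore $r\Lambda-a$ is positive on at most one interval. It is negative for small and for large $r$.

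The function $m(P-a)$ vanishes at $r=0$ and $r=\infty$. By \eqref{level} it decreases, then increases, and finally decreases to zero. So $P-a$ changes sign exactly once, from negative to positive. In particular, $Q$ has a single zero $r_1$. We mark the values of functions at $r_1$ by the subscript 1.

\paragraph{The angle $u_1$ is less than $\pi$.}
We use identities of the Pohozaev type \cite{Pohozaev}. Let $G=r^2\left[S^2Q+\frac g2(u-\sin u)\right]$. Equations \eqref{STP} imply $G'=r\left[g(u-\sin u)-2S^2\right]$, and then
\be
\left[G+2rP(T\pm1)\right]'=r\left[2(1\pm T)Q+g(u\pm2S)\right].
\label{Poh1}
\ee
With the lower sign, the right-hand side is positive for $r>r_1$. With the upper sign, it is less than $2\pi gr$ for $r<r_1$. Integration over these two intervals gives
\[
G_1<2r_1(1-T_1),\qquad G_1<\pi gr_1^2-2r_1(1+T_1).
\]
Multiply the first inequality by $1+T_1$, the second by $1-T_1$, and add. Since $G_1=\frac g2r_1^2(u_1-\sin u_1)$, the result is
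\[
h(u_1)<0,\qquad h(u)=u-\sin u-\pi\left(1-\cos\frac u2\right).
\]
The function $h$ vanishes at $\pi$ and $2\pi$. Between these points, $dh/du=S(2S-\pi/2)$ is first positive and then negative, so $h\geq0$ on $[\pi,2\pi]$. Hence $u_1<\pi$, that is, $T_1>0$.

\paragraph{The average $\bar a$ is less than 1.}
Another consequence of \eqref{STP} is
\be
\left[r^2S^2\left(TQ+\frac23gS\right)-rS^2P\right]'=r\left(S^4Q\,\Omega+\frac g3S^3\right),
\qquad\Omega=rP+\frac{T}{1-T^2}.
\label{Poh2}
\ee
The weight $\Omega$ increases with $r$, so $Q(\Omega-\Omega_1)\geq0$. Integrating \eqref{Poh2} we obtain
\[
\Omega_1\int_0^\infty S^4Q\,r\,dr\leq\int_0^\infty S^4Q\,\Omega\,r\,dr=-\frac g3\int_0^\infty S^3r\,dr<0.
\]
Since $T_1>0$, the factor $\Omega_1$ is positive. Thus $\bar a<1$, and the level $\bar a$ is crossed exactly once. This proves the crossing property.

\subsection{Stability interval}

Call a pair of nonzero radial functions $\xi,\eta\in H^1$ {\it admissible\/} if
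\[
\langle\xi,\eta\rangle=0\qquad\text{and}\qquad\langle\xi,L\xi\rangle\leq0.
\]
Let $B_*$ be the infimum of $\langle\eta,K\eta\rangle/\langle\eta,\eta\rangle$ over admissible pairs. Taking $\eta$ to be broad and far from the origin shows that $B_*\leq1$. For any orthonormal radial pair, Ky Fan's inequality \cite{Fan} states that $\langle\xi,K\xi\rangle+\langle\eta,K\eta\rangle\geq\nu_0+\nu_2$. For an admissible pair $\langle\xi,K\xi\rangle\leq\langle\xi,L\xi\rangle\leq0$. Therefore, by \eqref{nu2},
\be
B_*\geq\nu_0+\nu_2>\nu_0.
\label{Bstar}
\ee
We define
\be
B_1=\nu_0,\qquad
B_2=\begin{cases}B_*,&d=1,\\ \min(B_*,\nu_1),&d=2.\end{cases}
\label{B12}
\ee
In both dimensions $B_2>B_1$.

Assume that $B_1\leq B<B_2$ and that \eqref{EV} has a solution with $\mathrm{Re}\,\mu>0$. Neither $\xi$ nor $\eta$ can vanish identically. With $p=\langle\xi,\eta\rangle$, the two parts of the energy are
\[
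\mathcal E_1=\langle\xi,L\xi\rangle=\mu p,\qquad\mathcal E_2=\langle\eta,(K-B)\eta\rangle=-\mu p^*.
\]
If $p\neq0$, then $\mathcal E_1\mathcal E_2=-\mu^2|p|^2$ shows that $\mu^2$ is real, and so positive. Hence
\be
\text{either}\quad p=\mathcal E_1=\mathcal E_2=0\qquad\text{or}\quad\mathcal E_1\mathcal E_2<0.
\label{alt}
\ee

Consider radial perturbations first. Each of the three possibilities in \eqref{alt} leads to $B_*\leq B$, contrary to our assumption.

If $p=0$, the pair $\xi,\eta$ is itself admissible, and $\mathcal E_2=0$ gives $B_*\leq B$.

If $\mathcal E_1<0<\mathcal E_2$, let $f_0$ be the ground state of $K$. Choose $\alpha$ so that $\tilde\eta=f_0-\alpha\eta$ is orthogonal to $(K-B)\eta$, and hence to $\xi$. Then
\[
\langle\tilde\eta,(K-B)\tilde\eta\rangle=(\nu_0-B)\|f_0\|^2-|\alpha|^2\mathcal E_2\leq0.
\]
We have $\tilde\eta\neq0$ because $\mathcal E_2>0$. The admissible pair $\xi,\tilde\eta$ gives $B_*\leq B$.

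If $\mathcal E_2<0<\mathcal E_1$, subtract a multiple of $\xi$ from the ground state of $L$ so that the difference $\tilde\xi$ is orthogonal to $L\xi$, and hence to $\eta$. The same calculation gives $\langle\tilde\xi,L\tilde\xi\rangle<0$. The pair $\tilde\xi,\eta$ is admissible, and again $B_*\leq B$.

Now consider perturbations orthogonal to the radial ones. Here $L\geq0$ and $L\xi\neq0$, so $\mathcal E_1>0$, and \eqref{alt} requires $\mathcal E_2<0$. In two dimensions this is impossible because $B<\nu_1$. In one dimension $\eta$ is odd and, being in the range of $L$, orthogonal to $\partial_xu$. The even functions $|\partial_xu|$ and $\eta\,\mathrm{sgn}\,x$ then form an admissible pair, and $\mathcal E_2<0$ gives $B_*<B$ once more.

Finally, let $B<B_1$, so that $K-B$ is positive definite. For real $\mu$, the problem \eqref{EV} says that $L+\mu^2(K-B)^{-1}$ has a null vector. The continuous spectrum of this operator lies in $[1,\infty)$. At $\mu=0$ it has a negative eigenvalue. For large $\mu$ it is positive, because
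\[
L+\mu^2(K-B)^{-1}\geq B+(K-B)+\mu^2(K-B)^{-1}\geq B+2\mu.
\]
So its lowest eigenvalue passes through zero at some $\mu>0$.

We have arrived at our main result. {\it For every $0<\gamma<H_0$, in one and in two dimensions, the undamped fundamental soliton is unstable for $B<B_1$ and stable in the nonempty interval $B_1\leq B<B_2$.} The threshold satisfies $B_1<-1$ and, in one dimension, $B_1>-3$.

\subsection{Weak current}

The interval \eqref{B12} need not be narrow. Let $d=1$ and $g\to0$, and define $\ell>0$ by $u(\ell)=\pi$. By \eqref{first}, $u(\ell+y)\to4\arctan e^{-y}$ on bounded intervals. Hence $\ell\to\infty$ and, since $u$ is monotonic, the convergence is uniform on the half-line $y\geq-\ell$. The potentials of $L$ and $K$ approach those of
\[
L_\infty=-\partial_y^2+1-2\sech^2y,\qquad K_\infty=-\partial_y^2+1-6\sech^2y
\]
uniformly on that half-line. The operator $L_\infty$ is nonnegative and has the simple isolated null vector $\sech y$. The operator $K_\infty$ has the ground state $\sech^2y$ with the eigenvalue $-3$, and it is nonnegative on functions orthogonal to $\sech y$ \cite{Weinstein}. Using $\sech^2y$ as a trial function, and recalling that $\nu_0>-3$, we get $B_1\to-3$.

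To estimate $B_2$, take cutoffs with $\chi_1^2+\chi_2^2=1$ and derivatives of order $1/\ell$, such that $\chi_1=0$ near $x=0$ and $\chi_1=1$ for $x>\ell/2$. On the support of $\chi_2$ both potentials tend to 1. For any $f$ of unit norm on $x>0$, the quadratic forms on this half-line satisfy
\[
\langle f,Lf\rangle\geq\langle\chi_1f,L_\infty\chi_1f\rangle+\|\chi_2f\|^2-o(1),\qquad
\langle f,Kf\rangle\geq\langle\chi_1f,K_\infty\chi_1f\rangle-o(1),
\]
uniformly in $f$. Let $\xi,\eta$ be a normalised admissible pair. The first inequality shows that $\xi$ is within $o(1)$ of a multiple of $\sech y$. The overlap of $\chi_1\eta$ with $\sech y$ is then $o(1)$, and the second inequality gives $\langle\eta,K\eta\rangle\geq-o(1)$. Thus $\liminf B_2\geq0$.

Consequently, {\it any $B$ in the interval $(-3,0)$ gives a stable one-dimensional soliton once the current is sufficiently weak.} The amplitude of this soliton is close to $2\pi$.

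\subsection{Gilbert damping}
\label{Damping}

Let $\lambda>0$ and $B<1$. For real solutions of \eqref{lin}, the energy $\mathcal E=\mathcal E_1+\mathcal E_2$ obeys
\[
\dot{\mathcal E}=-\frac{2\lambda}{1+\lambda^2}\left(\|L\xi\|^2+\|(K-B)\eta\|^2\right).
\]
The operators $L$ and $K-B$ have finitely many negative eigenvalues; let $-\Delta$ be the one closest to zero. Every point $e$ of their spectra satisfies $e^2\geq-\Delta e$, so that $\dot{\mathcal E}\leq2\lambda\Delta\,\mathcal E/(1+\lambda^2)$. A perturbation with negative initial energy therefore has an exponentially growing $|\mathcal E|$. The energy is bounded below by a negative multiple of $\|\xi\|^2+\|\eta\|^2$, so the norm grows exponentially too.

Thus any nonzero damping makes the fundamental soliton linearly unstable, at all amplitudes. Its strict stability is a property of the exactly \PT-symmetric equation.

\section{Fundamental soliton near bifurcation point}
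\label{Near}

In this section $d=1$, $\lambda=0$, $B$ is fixed and $\epsilon=1/g$ is small. Letting $u=3\epsilon U(X)$ and $X=x/2$, equation \eqref{first} becomes $U_X^2=4U^2-4U^3+O(\epsilon^2U^4)$. Hence $U$ and its derivatives converge to $\sech^2X$ and its derivatives, with a uniform exponential bound. We have
\[
4L=\mathcal H_\epsilon,\qquad4K=\mathcal H_\epsilon-\epsilon^2v^2,\qquad v=3|U_X|,
\]
where $\mathcal H_\epsilon$ tends to the P\"oschl-Teller operator
\[
\mathcal H=-\partial_X^2+4-12\sech^2X.
\]
Its eigenvalues are $-5$, $0$ and $3$, and its continuous spectrum is $[4,\infty)$. In particular $B_1\to-5/4$, and the soliton is unstable for $B<-5/4$.

With $z=-16\mu^2$, the eigenvalue problem \eqref{EV} takes the form
\be
\left(\mathcal H_\epsilon-4B-\epsilon^2v^2\right)\mathcal H_\epsilon\,\xi=z\xi.
\label{fourth}
\ee
At $\epsilon=0$ this is the problem solved in \cite{BC}. For $B\leq1$ it has the eigenvalues
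\[
z_0=5(5+4B),\qquad z_1=0,\qquad z_2=3(3-4B),
\]
and the continuous spectrum $z\geq16(1-B)$. When $B>-5/4$, the mode $z_0$ carries negative energy, that is, it has negative Krein signature. It is isolated from the continuum for $B<-1/4$ and embedded in it for $B>-1/4$.

\subsection{Isolated mode}

Let $-5/4<B<-1/4$ and $B\neq-1/2$. Then $z_0$ is positive, simple and isolated. For small $\epsilon$ it persists as a simple eigenvalue, which is real because the operator in \eqref{fourth} is real. Its eigenfunction $\xi_0$ is close to the ground state of $\mathcal H$. Hence $\langle\xi_0,L\xi_0\rangle<0$, and \eqref{fourth} shows that the form of $K-B$ is negative on $L\xi_0$.

Suppose there is an eigenvalue with $\mathrm{Re}\,\mu>0$. Its $z$ differs from the positive eigenvalue just described. Pairing \eqref{fourth} with $L\xi_0$, we obtain
\[
\langle\xi_0,L\xi\rangle=0,\qquad\langle L\xi_0,(K-B)\eta\rangle=0.
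\]
The operator $L$ has exactly one negative eigenvalue. For small $\epsilon$, the spectrum of $K-B$ is positive apart from one negative eigenvalue. The two orthogonality relations therefore imply $\mathcal E_1\geq0$ and $\mathcal E_2>0$, which contradicts \eqref{alt}. The soliton is stable.

\subsection{Embedded mode}

An embedded eigenvalue of negative energy is known to become complex under a perturbation that couples it to the continuum \cite{Grillakis,CPV}. We carry out the reduction for \eqref{fourth} and show that the coupling does not vanish for any $B>-1/4$. Put
\[
k=\sqrt{1+4B}.
\]

Let $E_0$ and $y_0$ be the lowest eigenvalue and the normalised ground state of $\mathcal H_\epsilon$, and let $\Pi$ be the projector on $y_0$. Write $z=E(E-4B)$, with $E$ close to $-5$. The second root of this quadratic, $\tilde E=4B-E$, is close to $4+k^2$. For $\mathrm{Im}\,E<0$, equation \eqref{fourth} is equivalent to the following equation for $\phi=v\mathcal H_\epsilon\xi$:
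\[
\phi=\frac{\epsilon^2}{\tilde E-E}\,v\left[\frac{\tilde E}{\mathcal H_\epsilon-\tilde E}-\frac{E}{\mathcal H_\epsilon-E}\right]v\,\phi.
\]
Removing the pole at $E_0$ leaves the operator
\[
\mathcal R(E)=\frac{1}{\tilde E-E}\,v\left[\frac{\tilde E}{\mathcal H_\epsilon-\tilde E}-\frac{E(1-\Pi)}{\mathcal H_\epsilon-E}\right]v.
\]
The kernel of $(\mathcal H_\epsilon-\tilde E)^{-1}$ is a product of Jost solutions divided by their Wronskian, which is nonzero for real $\tilde E>4$. Since $v$ and the potential decay exponentially, $\mathcal R(E)$ continues analytically from $\mathrm{Im}\,E<0$ to a fixed disc around $-5$. In that disc it is bounded and depends continuously on $\epsilon$. A nontrivial $\phi$ exists if
\be
E=E_0+\frac{\epsilon^2E}{\tilde E-E}\left\langle vy_0,(1-\epsilon^2\mathcal R)^{-1}vy_0\right\rangle.
\label{root}
\ee
By Rouch\'e's theorem, \eqref{root} has a root $E=E_0+O(\epsilon^2)$.

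The term of order $\epsilon^2$ in \eqref{root} is real for real $E$. At the order $\epsilon^4$, an imaginary part is produced by the resolvent at $\tilde E=4+k^2+i0$:
\be
\mathrm{Im}\,E=-\epsilon^4\,\frac{5(4+k^2)}{(9+k^2)^2}\,\frac{|I|^2}{2k}+o(\epsilon^4),
\qquad I=\int v^2y_0\,e_k\,dX.
\label{ImE}
\ee
Here $I$ is evaluated at $\epsilon=0$, where $v^2y_0=9\sqrt{15}\,(\sech^7X-\sech^9X)$. The function $e_k$ is the reflectionless scattering state of $\mathcal H$:
\[
e_k=\frac1NA_3^\dagger A_2^\dagger A_1^\dagger e^{ikX},\qquad A_l=\partial_X+l\tanh X,\qquad N^2=(1+k^2)(4+k^2)(9+k^2).
\]

To calculate $I$, note that
\[
A_1A_2A_3\sech^nX=(3-n)(n-1)\left[(n-2)\sech^nX-(n+1)\sech^{n+2}X\right]\tanh X.
\]
The Fourier integrals $F_n=\int e^{ikX}\sech^nX\,dX$ satisfy $F_1=\pi\sech(\pi k/2)$ and $n(n+1)F_{n+2}=(n^2+k^2)F_n$. Integration by parts gives
\[
\int e^{ikX}A_1A_2A_3\sech^nX\,dX=\frac{(n-1)(n-3)}{n(n+2)}\,ik(4+k^2)F_n.
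\]
Taking the difference between $n=7$ and $n=9$, we find
\be
|I|=\frac{\sqrt{15}\,\pi}{9240}\,\frac{kN(5+k^2)(25+k^2)}{\cosh(\pi k/2)}.
\label{I}
\ee

The expression \eqref{I} is positive for all $k>0$. So the root of \eqref{root} lies in the half-plane $\mathrm{Im}\,E<0$, where it corresponds to a square-integrable eigenfunction. The associated $z$ is not real, and \eqref{EV} has a complex quadruplet of eigenvalues with the growth rate
\be
\mathrm{Re}\,\mu=\frac{\sqrt{5(4+k^2)}}{16k(9+k^2)}\,|I|^2\,\epsilon^4+o(\epsilon^4).
\label{rate}
\ee
For the isotropic ferromagnet, $k=1$ and $\mathrm{Re}\,\mu\approx0.021\,\epsilon^4$.

We conclude that {\it close to the bifurcation, the fundamental soliton is stable for $-5/4<B<-1/4$, $B\neq-1/2$, and unstable for $B<-5/4$ and for $B>-1/4$.} The amplitude equation of Ref \cite{BC} does not contain the term $\epsilon^2v^2$ responsible for \eqref{rate}. This is why it predicts stability up to $B=3/4$.

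\section{Stability of twisted solitons}
\label{Twist}

The previous section leaves the isotropic ferromagnet without a stable fundamental soliton near the bifurcation. We now show that the twisted solitons are stable there. The two solutions \eqref{zeta} are mirror images of each other, so it is enough to consider the upper sign. We let $\lambda=0$ and define
\[
s=\cos\delta,\qquad\tau=\sin^2\delta=\frac{9}{9+g^2},\qquad\theta=\arctan(\sinh x).
\]

\subsection{Linearised equations}

On the soliton, $\zeta^*\zeta'/(1+|\zeta|^2)=\tanh x+is\sech x$. Writing the perturbation of $\zeta$ as $\psi\,e^{2is\theta}\cosh^2x$ removes the first derivative from the linearisation of \eqref{stereo}. The modulus of $\psi$ is proportional to that of the perturbation of ${\bf M}$. We obtain $i\dot\psi=-\mathcal L\psi+\tau C\psi^*$, where
\[
\mathcal L=-\partial_x^2+1-(6-2\tau)\sech^2x+6is\sech x\tanh x,\qquad C=2e^{-4is\theta}\sech^2x.
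\]
Separating the time dependence $e^{-i\omega t}$ in the pair $\psi,\psi^*$ gives
\be
(\mathcal L+\omega)\psi_1=\tau C\psi_2,\qquad(\mathcal L^*-\omega)\psi_2=\tau C^*\psi_1,
\label{EVt}
\ee
where the asterisk denotes complex conjugation of the coefficients. The continuous spectrum consists of real $\omega$ with $|\omega|\geq1$. Stability means that there are no nonreal eigenvalues.

The reflection $x\to-x$ takes $\mathcal L$ and $C$ to their conjugates. Combining it with complex conjugation, or with the interchange of $\psi_1$ and $\psi_2$, shows that the problem is symmetric under $\omega\to\omega^*$ and under $\omega\to-\omega$. At $\tau=0$ the two equations decouple, and
\be
\mathcal L^*=-\partial_x^2+1-3\sech^2Z,\qquad Z=\frac x2-\frac{i\pi}{4}.
\label{shift}
\ee
This is the operator $\mathcal H/4$ with a complex shift of the coordinate.

\subsection{Location of eigenvalues}

Let $k_\pm=\sqrt{1\pm\omega}$, with $\mathrm{Re}\,k_\pm\geq0$. Let $\mathcal G$ be the diagonal matrix of the free Green's functions $e^{-k_\pm|x-x'|}/(2k_\pm)$, and $V$ the $2\times2$ matrix potential in \eqref{EVt}. Off the continuous spectrum, the eigenvalues are the zeros of
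\[
\mathcal D=k_+k_-\det(1+\mathcal GV).
\]
We use the standard properties of this Fredholm determinant \cite{JP}. Since $V=O(e^{-|x|})$, the function $\mathcal D$ is analytic in $k_\pm$ for $\mathrm{Re}\,k_\pm>-1/2$ and continuous in $\tau$; the prefactor cancels the poles at $k_\pm=0$. The determinant tends to 1 as $|\omega|\to\infty$, uniformly in $\tau$. For a scalar potential it equals the inverse transmission coefficient. The symmetries of \eqref{EVt} make $\mathcal D$ symmetric in $k_+$ and $k_-$, and real when both are real.

At $\tau=0$, equation \eqref{shift} gives
\[
\mathcal D=j(k_+)j(k_-),\qquad j(k)=k\prod_{n=1}^3\frac{2k-n}{2k+n}.
\]
The zeros are at $\omega=0$, $\pm3/4$, $\pm1$ and $\pm5/4$. For small $\tau$, all eigenvalues must be close to these points.

The zeros at $\pm3/4$ are simple, so they remain real. Near $\omega=0$ there are exactly two zeros. Translation invariance keeps one of them at the origin and, since $\mathcal D$ is even in $\omega$, the other one stays there too. Near $\omega=1$ we use $k_-$ as the variable, with $k_+=\sqrt{2-k_-^2}$. The zero $k_-=0$ is simple and remains real, so that $\omega=1-k_-^2$ is real. The same applies to $\omega=-1$. Only the embedded eigenvalues $\pm5/4$ can cause an instability.

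\subsection{Embedded eigenvalue}

By symmetry, it suffices to exclude eigenvalues near $5/4$ with $\mathrm{Im}\,\omega>0$. Eliminating $\psi_2$ from \eqref{EVt}, we have
\be
(\mathcal L+\omega)\psi_1=\tau^2C(\mathcal L^*-\omega)^{-1}C^*\psi_1.
\label{elim}
\ee
The operator multiplying $\tau^2$ is uniformly bounded, and continuous up to the real axis, because $j(\pm i/2)\neq0$. The operator $\mathcal L$ has a simple eigenvalue near $-5/4$, which is real by the \PT\ symmetry. At $\tau=0$ its eigenfunction is $f=(i\sinh Z)^{-3}$, with $\int f^2dx=32/15$.

Equation \eqref{elim} shows that $\psi_1$, suitably normalised, differs from the eigenfunction of $\mathcal L$ by $O(\tau^2)$. Multiplying \eqref{elim} by that eigenfunction and integrating, we find that $\omega\to5/4$ as $\tau\to0$, and
\be
\mathrm{Im}\,\omega=\tau^2\left[\frac{15}{32}\,\mathrm{Im}\,\mathcal F\!\left(\tfrac54+i0\right)+o(1)\right],\qquad
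\mathcal F(\omega)=\int fC(\mathcal L^*-\omega)^{-1}C^*f\,dx.
\label{Imw}
\ee
Here $\mathcal F$ is evaluated at $\tau=0$. In a Hamiltonian problem such as \eqref{fourth}, the analogue of $\mathrm{Im}\,\mathcal F$ is a squared modulus. In the present case its sign has to be calculated.

The symmetry gives $\mathcal F(\omega^*)=\mathcal F(\omega)^*$, so $\mathrm{Im}\,\mathcal F$ is the jump of $\mathcal F$ across the real axis divided by $2i$. The equation $\mathcal L^*\phi=\frac54\phi$ has the solutions
\[
\phi_\pm=e^{\pm iZ}\left(1-3\tanh^2Z\pm3i\sech^2Z\tanh Z\right),
\]
with $\phi_+\partial_x\phi_--\phi_-\partial_x\phi_+=-4i$. The jump of the Green's function, divided by $2i$, is therefore $\frac18\left[\phi_+(x)\phi_-(x')+\phi_-(x)\phi_+(x')\right]$. Using
\[
fC=\frac{\cosh^2Z}{2i\sinh^9Z},\qquad C^*f=\frac{1}{2i\sinh Z\cosh^6Z},
\]
we obtain
\[
\mathrm{Im}\,\mathcal F=-\frac18\left(\mathcal I_+\mathcal J_-+\mathcal I_-\mathcal J_+\right),\qquad
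\mathcal I_\pm=\int\frac{\phi_\pm\cosh^2Z}{\sinh^9Z}\,dZ,\qquad
\mathcal J_\pm=\int\frac{\phi_\pm\,dZ}{\sinh Z\cosh^6Z}.
\]
The integrals are taken along the line $\mathrm{Im}\,Z=-\pi/4$.

The shift $Z\to Z+i\pi$ multiplies the integrands by $-e^{\mp\pi}$. Each integral is thus $2\pi i/(1+e^{\mp\pi})$ times the sum of the residues at $0$ and $i\pi/2$. For odd $n$, denote the residues of $e^{\pm iZ}\sinh^{-n}Z$ and $e^{\pm iZ}\sech Z\sinh^{-n-1}Z$ at the origin by $\alpha_n$ and $\pm i\sigma_n$, respectively. Integration by parts gives
\[
\alpha_{n+2}=-\frac{n^2+1}{n(n+1)}\,\alpha_n,\qquad\sigma_n=\frac{\alpha_n}{n}-\sigma_{n-2},\qquad\alpha_1=\sigma_1=1,
\]
whence
\[
\alpha_7=-\frac{13}{18},\qquad\alpha_9=\frac{325}{504},\qquad\sigma_5=\frac32,\qquad\sigma_7=-\frac{101}{63}.
\]
For $\mathcal I_\pm$, the residues at $0$ and $i\pi/2$ are $\alpha_9-2\alpha_7-3\sigma_7=1159/168$ and $\pm3e^{\mp\pi/2}$. For $\mathcal J_\pm$ they are $1$ and $\pm(2\sigma_5+3\sigma_7+3\alpha_9)e^{\mp\pi/2}=\pm\frac18e^{\mp\pi/2}$. Therefore
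\[
\mathcal I_\pm=\frac{i\pi}{\cosh(\pi/2)}\left(\frac{1159}{168}\,e^{\pm\pi/2}\pm3\right),\qquad
\mathcal J_\pm=\frac{i\pi}{\cosh(\pi/2)}\left(e^{\pm\pi/2}\pm\frac18\right),
\]
and
\be
\mathrm{Im}\,\mathcal F=\frac{\pi^2}{4\cosh^2(\pi/2)}\left(\frac{137}{21}-\frac{5191}{1344}\sinh\frac\pi2\right).
\label{ImF}
\ee

Since $\sinh(\pi/2)>2$, the quantity \eqref{ImF} is negative. For small $\tau$, equation \eqref{Imw} is then incompatible with $\mathrm{Im}\,\omega>0$, and the embedded eigenvalue does not give rise to an unstable mode. Hence {\it the undamped twisted solitons \eqref{twist} are stable for all $\gamma$ in an interval adjacent to the bifurcation point.}

\subsection{Summary of solitons}

Table \ref{table} compares our results for the undamped equation with the predictions of the amplitude equation.

\begin{table}[h]
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l||l|l|}
\hline
Soliton & Amplitude equation \cite{BC} & Equation \eqref{LLE} \\ \hline
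fundamental, $d=1$ & stable for $-\frac54\leq B\leq\frac34$ & any $g$: stable for $B_1\leq B<B_2$, unstable for $B<B_1$ \\
 & & small $g$: stable for $-3<B<0$ \\
 & & large $g$: stable for $-\frac54<B<-\frac14$, $B\neq-\frac12$; \\
 & & unstable for $B<-\frac54$ and $B>-\frac14$ \\ \hline
fundamental, $d=2$ & numerically stable at $B=0$ & any $g$: stable for $B_1\leq B<B_2$, unstable for $B<B_1$ \\ \hline
twisted, $d=1$, $B=0$ & stable & closed form for any $g$; stable for large $g$ \\ \hline
\end{tabular}
\caption{Spectral stability of solitons at $\lambda=0$. In the entries for small and large $g$, the value of $B$ is fixed first.}
\label{table}
\end{table}

\section{Concluding remarks}
\label{Conclusions}

We have shown that the \PT-symmetric spin torque oscillator supports spectrally stable solitons throughout the range $0<\gamma<H_0$, on the line and on the plane. No small parameter is involved. The fundamental soliton always has an in-plane deformation of negative energy. When the easy-plane anisotropy is strong, this deformation grows, as it does in the sine-Gordon equation. At $B=B_1$ an out-of-plane deformation acquires negative energy too, and the two combine into an oscillation. The inequality $\nu_2>0$ guarantees that this oscillation is stable over a nonempty interval of $B$.

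Near the bifurcation, the full equation distinguishes between two solitons that are equally stable in the amplitude equation. In the isotropic ferromagnet, each of them has a mode embedded in the spin-wave continuum. That mode destabilises the fundamental soliton but not the twisted one.

Several questions remain open. The threshold $B_1$ is sharp, whereas $B_2$ is only a sufficient bound. Near the bifurcation, we have not classified the three values $B=-5/4$, $-1/2$ and $-1/4$, nor have we examined the two-dimensional soliton at $B=0$. The stability of the twisted solitons far from the bifurcation is also undecided.

Finally, our results concern the linearised dynamics, and we make no claim of nonlinear stability. A negative-energy mode can grow slowly by radiating at its higher harmonics \cite{KPS}, and we have seen that it grows in the presence of damping. The lifetime that these two effects allow the soliton in a real layer remains to be determined.

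\end{document}
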